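\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[left=2.8cm,right=2.8cm,bottom=3cm,top=3cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\FIN}{\mathrm{FIN}}
\newcommand{\TS}{\mathrm{TS}}
\newcommand{\Supp}{\mathrm{Supp}}
\newcommand{\F}{\mathcal{F}}

\begin{document}
\title[Generalized tetris operations and one minimal idempotent]
{Gowers' theorem for generalized tetris operations\\
from one minimal idempotent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Lupini's extension of Gowers' $\FIN_k$ theorem to
all generalized tetris operations. Earlier proofs build the required
ultrafilters by induction on the layers, finding a new idempotent in a new
compact semigroup at each step. We obtain them all at once, by an explicit
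formula, from a single minimal idempotent. We also derive the
multidimensional theorem, and show that the formula applies to abstract
layered semigroups.
\end{abstract}

\maketitle

\section{Introduction}\label{Section:introduction}

Gowers' theorem \cite{Gowers} is a pigeonhole principle for the set $\FIN_k$
of finitely supported functions $b:\omega\to\{0,\ldots,k\}$ that attain the
value $k$. It provides, for any finite coloring, an infinite sequence in
$\FIN_k$ with successive supports such that all the elements of $\FIN_k$
generated from it by disjoint sums and by the \emph{tetris operation}
$b\mapsto\max\{b-1,0\}$ have the same color. The case $k=1$ is Hindman's
finite unions theorem \cite{Hindman}. Gowers' proof uses idempotent
ultrafilters; see also \cite[Chapter 2]{Todorcevic}. A combinatorial proof,
by induction on $k$, has recently been given by Hubi\v{c}ka \cite{Hubicka}.
These arguments concern the single tetris operation.

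In their work on the Lelek fan, Barto\v{s}ov\'a and Kwiatkowska \cite{BK}
allowed operations that merge any two consecutive values, and not only $0$
and $1$. They proved the finite Ramsey theorem for these operations, and
asked about the infinite one. Lupini \cite{Lupini} answered their question
affirmatively. The purpose of this note is to give a simpler proof of his
theorem, which we state after fixing some notation.

Let $\omega=\{0,1,2,\ldots\}$. We write $\Supp(b)$ for the support of $b$
and $\|b\|$ for its largest value. The only element of $\FIN_0$ is the zero
function, and $\FIN_{\leq k}$ stands for $\FIN_1\cup\cdots\cup\FIN_k$. A
finite or infinite sequence $(b_n)$ is a \emph{block sequence} if
$\max\Supp(b_n)<\min\Supp(b_{n+1})$ for any two consecutive terms. Given $k$,
let $\F$ be the finite set of maps $f:\{0,\ldots,k\}\to\{0,\ldots,k\}$ such
that
\[
f(0)=0\quad\text{and}\quad f(i+1)-f(i)\in\{0,1\}\text{ for }i<k.
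\]
These are the nondecreasing surjections onto the sets $\{0,\ldots,j\}$ with
$0\leq j\leq k$. Each of them defines a \emph{generalized tetris operation}
$f(b)=f\circ b$. For a block sequence $(b_n)$ in $\FIN_k$, the \emph{tetris
subspace} $\TS_j(b_n)$ consists of those sums
\[
f_0(b_0)+\cdots+f_n(b_n)\qquad(n\in\omega,\ f_0,\ldots,f_n\in\F)
\]
that lie in $\FIN_j$. Terms can be skipped, since the zero map is in $\F$.

\begin{theorem}[Lupini {\cite[Theorem 1.1]{Lupini}}]\label{Theorem:main}
Let $k\geq1$, and let $c$ be a coloring of $\FIN_{\leq k}$ with finitely many
colors. Then $\FIN_k$ contains an infinite block sequence $(b_n)$ such that
$c$ is constant on each of the sets $\TS_1(b_n),\ldots,\TS_k(b_n)$.
\end{theorem}

Further proofs and generalizations are due to Lupini \cite{LupiniTrees} and
Solecki \cite{Solecki}, and, in the language of nonstandard analysis, to
Di Nasso, Goldbring, and Lupini \cite{DGL} and Barrett \cite{Barrett}. The
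difficulty lies in finding ultrafilters $u_j$ on $\FIN_j$ that are both
\emph{coherent} and \emph{absorbing}, that is,
\[
f(u_j)=u_{f(j)}\qquad\text{and}\qquad u_iu_j=u_{\max\{i,j\}}
\]
for the usual product of ultrafilters. All the proofs that we know achieve
absorption one layer at a time. In \cite{Lupini}, each step defines a new
compact semigroup in terms of the previous idempotent, checks that it is
nonempty, and picks a new idempotent in it. This recursion yields absorption
on one side, and a further construction makes it two-sided.

We show that the recursion can be dispensed with. Let $e=(e_0,\ldots,e_k)$ be
a minimal idempotent in the semigroup of coherent tuples, and form the
ascending and descending products $a_j=e_0\cdots e_j$ and
$d_j=e_j\cdots e_0$. Then
\[
u=a\,(da)^{-1}d
\]
is coherent, and absorbing on both sides and in all layers. Here the inverse
is taken in the maximal subgroup with identity $e$.

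The semigroup of coherent tuples, and the coherence of the ascending and
descending products, come from \cite{Lupini}. The use in Ramsey theory of
minimal idempotents in a closed subsemigroup of a product goes back to
Furstenberg and Katznelson \cite{FK}. The expression $a(da)^{-1}d$ is the
classical one for the idempotent common to a minimal right ideal and a
minimal left ideal, from the Rees--Suschkewitsch structure theory; see
\cite[Chapter 1]{HS} for that theory. Our contribution is the observation
that, applied to these two products, it replaces the whole recursion. The
passage from ultrafilters to a block sequence is the Galvin--Glazer argument,
with colorings extended to ultrafilters as in \cite{LupiniTrees}. Apart from
basic properties of ultrafilters, the only result that we use without proof
is the Ellis--Numakura lemma.

Section \ref{Section:tetris} contains the complete proof of Theorem
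\ref{Theorem:main}. The other two sections are supplements. Section
\ref{Section:multidimensional} derives the multidimensional version, and
Section \ref{Section:abstract} records the abstract form of the construction.

\section{Gowers' theorem for generalized tetris operations}
\label{Section:tetris}

Fix $k\geq1$ and let $S=\FIN_0\cup\cdots\cup\FIN_k$. For $x,y\in S$ we write
$xy$ for the \emph{pointwise maximum} of $x$ and $y$, which equals $x+y$ when
the supports are disjoint. Then $S$ is a semigroup with identity $0$. Every
$f\in\F$ acts on $S$ as an endomorphism, and $\|f(x)\|=f(\|x\|)$.

Let $\beta S$ be the space of ultrafilters on $S$, with the elements of $S$
identified with the principal ultrafilters. For $p\in\beta S$, the notation
$(p\,x)\ \varphi(x)$ means that $\{x\in S:\varphi(x)\}\in p$. Products and
images of ultrafilters are defined by
\[
A\in pq\iff(p\,x)(q\,y)\ xy\in A,
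\qquad
A\in f(p)\iff(p\,x)\ f(x)\in A.
\]
This makes $\beta S$ a \emph{compact right topological semigroup}, that is, a
nonempty semigroup with a compact Hausdorff topology in which $p\mapsto pq$
is continuous for each $q$. Its identity is $0$, and each $f\in\F$ acts on it
as a continuous endomorphism \cite[Chapter 4]{HS}.

The Ellis--Numakura lemma \cite[Lemma 2.1]{Todorcevic} states that every
compact right topological semigroup has an element $e$ with $ee=e$. We need
the following textbook consequence, whose proof we include. The idempotents
that it describes are called \emph{minimal}.

\begin{lemma}\label{Lemma:group}
Every compact right topological semigroup $\Sigma$ has an idempotent $e$ such
that $e\Sigma e$ is a group with identity $e$.
\end{lemma}

\begin{proof}
By compactness and Zorn's lemma there is a minimal nonempty closed set
$L\subseteq\Sigma$ with $\Sigma L\subseteq L$. It is a closed subsemigroup, so
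it contains an idempotent $e$. If $v\in e\Sigma e\subseteq L$, then
$\Sigma v=L$ by minimality. Hence $wv=e$ for some $w\in\Sigma$, and
$(ewe)v=ewv=e$. Thus every element of the monoid $e\Sigma e$ has a left
inverse in it, and so $e\Sigma e$ is a group.
\end{proof}

Let $\gamma\FIN_j$ be the closed set of those $p\in\beta S$ that contain
$\FIN_j$ and all the sets $\{x:x(n)=0\}$ for $n\in\omega$. Clearly
$\gamma\FIN_0=\{0\}$ and
$\gamma\FIN_i\cdot\gamma\FIN_j\subseteq\gamma\FIN_{\max\{i,j\}}$. Consider
the set of \emph{coherent tuples}
\[
\Sigma=\Bigl\{p\in\prod_{j=0}^k\gamma\FIN_j:
f(p_j)=p_{f(j)}\text{ for all }f\in\F\text{ and }j\leq k\Bigr\}.
\]
It is nonempty: fix a nonprincipal ultrafilter on $\omega$, let $p_j$ be its
image under $n\mapsto j\mathbf{1}_{\{n\}}$, and note that
$f(j\mathbf{1}_{\{n\}})=f(j)\mathbf{1}_{\{n\}}$. As each $f$ is a continuous
endomorphism, $\Sigma$ is closed in the product topology and under
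coordinatewise multiplication. It is therefore a compact right topological
semigroup.

\begin{lemma}\label{Lemma:absorbing}
There is $u\in\Sigma$ such that $u_iu_j=u_ju_i=u_j$ whenever
$0\leq i\leq j\leq k$.
\end{lemma}

\begin{proof}
Take $e\in\Sigma$ as in Lemma \ref{Lemma:group}, and define
$a_j,d_j\in\gamma\FIN_j$ by
\[
a_j=e_0e_1\cdots e_j,\qquad d_j=e_j\cdots e_1e_0.
\]
For $f\in\F$, the list $f(0),\ldots,f(j)$ is the list $0,\ldots,f(j)$ with
some consecutive repetitions. Since each $e_i$ is idempotent,
$f(a_j)=e_{f(0)}\cdots e_{f(j)}=a_{f(j)}$, and likewise $f(d_j)=d_{f(j)}$.
Thus $a,d\in\Sigma$. Moreover $ae=a$ and $ed=d$, so $da$ belongs to the group
$e\Sigma e$. Let $g$ be its inverse, and put $u=agd\in\Sigma$. Then
\[
ua=a(gda)=ae=a,\qquad du=(dag)d=ed=d.
\]
Now let $i\leq j$. The product $u_j=a_jg_jd_j$ begins with $a_i$, and
$u_ia_i=a_i$. Hence $u_iu_j=u_j$. It also ends with $d_i$, and $d_iu_i=d_i$.
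Hence $u_ju_i=u_j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Theorem:main}]
Take $u$ as in Lemma \ref{Lemma:absorbing}. Give the zero function any color,
and for $p\in\beta S$ let $c(p)$ be the color whose class belongs to $p$.
Call $x\in S$ \emph{good} for $c$ if
\[
c(xu_j)=c\bigl(u_{\max\{\|x\|,j\}}\bigr)\quad\text{for }j=0,\ldots,k.
\]
The zero function is good. Since $u_0=0$, every good $x$ has color
$c(u_{\|x\|})$. We claim that
\begin{equation}\label{Equation:good}
\text{if $x$ is good and $f\in\F$, then $(u_k\,y)$ $xf(y)$ is good.}
\end{equation}
Indeed, for each $j\leq k$ we have
\[
(u_k\,y)\quad
c\bigl(xf(y)u_j\bigr)
=c\bigl(xf(u_k)u_j\bigr)
=c\bigl(xu_{\max\{f(k),j\}}\bigr)
=c\bigl(u_{\max\{\|x\|,f(k),j\}}\bigr).
\]
The first equality holds by the definition of products and images of
ultrafilters, the second by coherence and absorption, and the third because
$x$ is good. As $\|xf(y)\|=\max\{\|x\|,f(k)\}$ for $y\in\FIN_k$, this proves
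\eqref{Equation:good}.

Suppose that $b_0,\ldots,b_{n-1}$ have been chosen so that all the sums
$x=f_0(b_0)+\cdots+f_{n-1}(b_{n-1})$ with $f_i\in\F$ are good; for $n=0$ the
only such sum is $0$. There are finitely many such $x$ and finitely many
$f\in\F$. By \eqref{Equation:good} and the fact that $u_k\in\gamma\FIN_k$, we
can pick $b_n\in\FIN_k$, with support beyond those of the earlier terms, such
that all the elements $xf(b_n)=x+f(b_n)$ are good. For the resulting block
sequence, every element of $\TS_j(b_n)$ is good, and so has color $c(u_j)$.
\end{proof}

\section{A multidimensional generalization}\label{Section:multidimensional}

Milliken \cite{Milliken} and Taylor \cite{Taylor} extended Hindman's theorem
to colorings of block sequences of a fixed length. Lupini
\cite[Theorem 3.1]{Lupini} obtained the analogous extension of Theorem
\ref{Theorem:main} using Fubini powers of the ultrafilters. We carry out this
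deduction in our notation.

Write $\FIN_j^{[m]}$ for the set of block sequences of length $m$ in
$\FIN_j$. Given a block sequence $(b_n)$ in $\FIN_k$ and $\ell\leq n$, put
\[
E(\ell,n)=\{f_\ell(b_\ell)+\cdots+f_{n-1}(b_{n-1}):
f_\ell,\ldots,f_{n-1}\in\F\},
\]
so that $E(n,n)=\{0\}$. Let $\TS_j(b_n)^{[m]}$ consist of the tuples
$(x_0,\ldots,x_{m-1})$ for which there are $0=n_0<n_1<\cdots<n_m$ with
$x_r\in E(n_r,n_{r+1})\cap\FIN_j$ for all $r<m$.

\begin{theorem}[Lupini]\label{Theorem:multidimensional}
Let $k,m\geq1$, and let $c$ be a finite coloring of
$\FIN_1^{[m]}\cup\cdots\cup\FIN_k^{[m]}$. Then $\FIN_k$ contains an infinite
block sequence $(b_n)$ such that $c$ is constant on $\TS_j(b_n)^{[m]}$ for
each $j=1,\ldots,k$.
\end{theorem}

\begin{proof}
Extend $c$ to a finite coloring of $S^m$. For $1\leq j\leq k$, define $c_j$
on the tuples from $S$ of length at most $m$ as follows. On $S^m$ let
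$c_j=c$, and for a shorter tuple $s$ let $c_j(s)$ be the color such that
$(u_j\,y)\ c_j(s,y)=c_j(s)$. Thus
\begin{equation}\label{Equation:drop}
c_j(s,x)=c_j(s)\quad
\text{whenever $x\in\FIN_j$ is good for the coloring $c_j(s,\cdot)$ of $S$.}
\end{equation}
We choose $(b_n)$ so that, whenever $\ell\leq n$, each element of $E(\ell,n)$
is good for all the colorings $c_j(s,\cdot)$, where $1\leq j\leq k$ and $s$
is a tuple from $E(0,\ell)$ of length less than $m$. For $\ell=n$ this is
automatic, as $0$ is good for every coloring. Passing from $n$ to $n+1$
imposes finitely many conditions on $b_n$, and by \eqref{Equation:good} each
of them holds on a set in $u_k$. So the choice can be made as before.

Let $(x_0,\ldots,x_{m-1})\in\TS_j(b_n)^{[m]}$, with $n_0,\ldots,n_m$ as in
the definition. For each $r<m$ we have $x_0,\ldots,x_{r-1}\in E(0,n_r)$ and
$x_r\in E(n_r,n_{r+1})\cap\FIN_j$. Hence \eqref{Equation:drop} gives
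\[
c(x_0,\ldots,x_{m-1})=c_j(x_0,\ldots,x_{m-2})=\cdots=c_j(\varnothing).
\qedhere
\]
\end{proof}

\section{A generalization for layered semigroups}\label{Section:abstract}

Layered semigroups were introduced by Farah, Hindman, and McLeod \cite{FHM}
as a setting for theorems of this kind. The later general frameworks rest on
an abstract passage from coherent families to absorbing ones. Versions of it
are proved inductively in \cite[Proposition 2.5]{LupiniTrees},
\cite[Lemma 2.5]{Solecki}, and \cite[Theorem 50]{Barrett}. Our formula gives
this passage as well, even when the layers are indexed by an infinite forest.

Let $P$ be a partial order in which every set $P_t=\{s\in P:s\leq t\}$ is a
finite chain. Let $X$ be a compact right topological semigroup, with closed
subsets $X_t$ for $t\in P$ such that $X_sX_t\cup X_tX_s\subseteq X_t$
whenever $s\leq t$. Suppose that we are given a family of pairs $(\sigma,f)$,
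where $\sigma$ is a continuous endomorphism of $X$, and $f:P\to P$ maps $P_t$
onto $P_{f(t)}$ for every $t$. Call $p\in\prod_{t\in P}X_t$ \emph{coherent}
if $\sigma(p_t)=p_{f(t)}$ for all these pairs and all $t\in P$.

\begin{theorem}\label{Theorem:abstract}
If $\prod_{t\in P}X_t$ has a coherent element, then it has a coherent element
$u$ such that $u_su_t=u_tu_s=u_t$ whenever $s\leq t$.
\end{theorem}

\begin{proof}
The coherent elements form a compact right topological semigroup $\Sigma$.
Take $e\in\Sigma$ as in Lemma \ref{Lemma:group}. Let $a_t,d_t\in X_t$ be the
products of the $e_s$ for $s\in P_t$, in increasing and in decreasing order
respectively. Each $f$ is order-preserving and maps the chain $P_t$ onto
$P_{f(t)}$, so $a,d\in\Sigma$ by idempotence of the $e_s$. As in Lemma
\ref{Lemma:absorbing}, we have $da\in e\Sigma e$, and $u=a(da)^{-1}d$
satisfies $ua=a$ and $du=d$. If $s\leq t$, then $u_t$ begins with $a_s$ and
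ends with $d_s$. Therefore $u_su_t=u_tu_s=u_t$.
\end{proof}

\end{document}
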